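\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\mathbb{G}W}
\newcommand{\hGW}{\widehat{\mathbb{G}W}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\CatD}{\operatorname{CatD}}
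\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator*{\colim}{colim}

\title[Hermitian $K$-theory and the antipodal map]{Hermitian $K$-theory, derived equivalences and the antipodal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a multiplicative Grothendieck-Witt theory of symmetric forms which is invariant under derived equivalences and takes every Morita exact sequence of dg categories with duality to a long exact sequence, with no hypothesis on $2$. It satisfies the algebraic Bott sequence and Karoubi's Fundamental Theorem, and it is Schlichting's theory when $2$ is invertible. It agrees with homotopy symmetric Grothendieck-Witt theory for finite dimensional noetherian schemes that are regular at their points of characteristic $2$, and for coherent sheaves on noetherian schemes with a dualizing complex. No choice of theory removes the regularity hypothesis: we prove that no localizing invariant of categories with duality computes the symmetric Grothendieck-Witt spectrum of $\F_2[\eps]/\eps^2$.
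\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Schlichting proved that the higher Grothendieck-Witt groups of dg categories with duality are invariant under derived equivalences and take Morita exact sequences to long exact sequences \cite[Theorems 6.5, 6.6, 8.9, 8.10]{Sch}. This hermitian counterpart of the localization theorem of Thomason and Waldhausen \cite{TT} yields the Bott sequence, Karoubi's Fundamental Theorem and Nisnevich descent. Its hypothesis on a sequence involves only the associated triangulated categories. However, $2$ must be invertible, and his groups are not derived invariant otherwise \cite[Proposition 2.1]{Sch}.

Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle treat the general case by adding a datum, the Poincar\'e structure \cite{I,II,IV}. Their localization theorem requires the Poincar\'e structure on the quotient to be left Kan extended from the middle term. A duality determines a quadratic and a symmetric Poincar\'e structure, and hence two derived invariant theories $\GW^q$ and $\GW^s$. For $\GW^q$ the extra condition is automatic, but even the form $\langle 1\rangle$ over $\Z$ has no class in that theory. The homotopy symmetric theory $\GW^s$ is multiplicative and contains the classes of symmetric forms, but here the condition is a restriction. Calm\`es, Harpaz and Nardin verify it for bounded quotient functors, such as restriction to an open subscheme \cite[\S 4.2]{CHN}. Hoyois and Land give an open immersion of derived schemes for which it fails \cite[\S 2]{HL}.

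In this article we show that there is a theory of symmetric forms for which Invariance and Localization need neither this condition nor a hypothesis on $2$. For a stable $\infty$-category with duality $\C$, let $\C^{S^n}$ be the category of local systems on $S^n$ generated by the constant ones, with the duality twisted by the antipodal map. Since that map has no fixed points, quadratic and symmetric forms on $\C^{S^n}$ are the same thing. We put
$$\hGW(\C)=\lim_n \GW(\C^{S^n}).$$
This functor is multiplicative and receives a multiplicative map $\gamma:\GW^s\to\hGW$. We prove the following.
\begin{enumerate}
\item It takes \emph{all} Morita exact sequences to homotopy fibrations (Theorem \ref{thm:loc}), and it fits into a Bott sequence with the usual non-connective $K$-theory (Theorem \ref{thm:bott}).
\item The map $\gamma$ is an equivalence if $2$ is invertible in $\C$ (Theorem \ref{thm:half}). Thus (1) contains Schlichting's theorems.
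\item The map $\gamma$ is an equivalence if $\C$ has a bounded $t$-structure for which the duality has finite amplitude (Theorem \ref{thm:tstr}). It is therefore an equivalence for coherent sheaves on a noetherian scheme with a dualizing complex, and for perfect complexes on a finite dimensional noetherian scheme which is regular at its points of characteristic $2$ (Theorem \ref{thm:schemes}).
\end{enumerate}
The proof of (3) also shows that the \emph{symmetric} $L$-theory of such a $\C$ is the \emph{quadratic} $L$-theory of $\C^{S^n}$ for a single large $n$.

One would like more, namely that $\GW^s$ itself be localizing, or at least that some localizing theory agree with it on all schemes. Both statements are false. We show in Theorem \ref{thm:nogo} that a natural map from $\GW^s$ to a localizing invariant of categories with duality is never an equivalence on the dual numbers over $\F_2$. So the regularity hypothesis in (3) cannot be removed by changing the construction.

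Several ingredients have precedents. The definition of $\hGW$ imitates the standard formula $M^{hC_2}=\lim_n(M^{S^n})_{hC_2}$. Forms on $\C^{S^1}$ are closely related to the almost symmetric forms of Clauwens \cite{Cl}, which Ranicki compared with symmetric $L$-theory in \cite{Ra98}. The surgery used for (3) is that of \cite[Proposition 4.5]{Ra80} and \cite[\S 1]{III}. The sequence behind Theorem \ref{thm:nogo} is a self-dual instance of the gluing construction of Land and Tamme \cite{LT}, and the invariant we use there is modelled on the characteristic vector of a unimodular lattice. To our knowledge, the functor $\hGW$, its comparison theorems and Theorem \ref{thm:nogo} are new.

\vspace{1ex}
The article is organized as follows. Section \ref{sec:recall} lists the results on Poincar\'e categories that we use. In Section \ref{sec:tower} we construct $\hGW$, and in Section \ref{sec:loc} we prove (1). Sections \ref{sec:half} and \ref{sec:surgery} contain the two comparison theorems, which are applied to schemes in Section \ref{sec:schemes}. Section \ref{sec:nogo} treats the dual numbers and can be read directly after Section \ref{sec:recall}.

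\vspace{1ex}
{\bf What remains open.}
We do not determine all singular schemes for which $\gamma$ is an equivalence. We also make no claim that $\hGW$, being an inverse limit, commutes with filtered colimits.

\section{Grothendieck-Witt spectra of categories with duality}
\label{sec:recall}

\subsection{Categories with duality}
We write $\hom$ for mapping spectra and use homological grading. A spectrum is $m$-truncated if its homotopy groups vanish above degree $m$.

Let $\Cat$ be the $\infty$-category of small idempotent complete stable $\infty$-categories. It is symmetric monoidal, with unit the category $\one$ of finite spectra. Passage to the opposite category is a symmetric monoidal $C_2$-action on $\Cat$. A \emph{category with duality} is an object of $\CatD=\Cat^{hC_2}$; see \cite[\S 7.2]{I}. We write $D$ for the duality and $B(X,Y)=\hom(X,DY)$, so that $B(X,X)$ has a $C_2$-action. The category $\C$ with duality $\Sigma^mD$ is denoted by $\C^{[m]}$, and $E^{[m]}(\C)$ means $E(\C^{[m]})$.

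A sequence $\C_0\to\C_1\to\C_2$ in $\CatD$ is \emph{Morita exact} if the composite is zero, the first functor is fully faithful, and $\C_2$ is the idempotent completion of $\C_1/\C_0$. A functor $E:\CatD\to\Sp$ is \emph{localizing} if it takes Morita exact sequences to homotopy fibrations.

\subsection{Poincar\'e structures}
\label{subsec:facts}
A Poincar\'e structure on $\C$ is a quadratic functor $Q:\C^{op}\to\Sp$ whose bilinear part is $B$ for some duality. It comes with natural maps $Q^q\to Q\to Q^s$, where
$$Q^q(X)=B(X,X)_{hC_2},\qquad Q^s(X)=B(X,X)^{hC_2}.$$
The functor $\C\mapsto(\C,Q^s)$ is right adjoint to the symmetric monoidal functor which remembers only the duality. Hence it is lax symmetric monoidal.

A Poincar\'e object is a pair $(X,q)$ with $q\in\Omega^\infty Q(X)$ inducing an equivalence $X\to DX$. A Lagrangian is a map $N\to X$ with a null-homotopy of $q|_N$ such that $N\to X\to DN$ is a fibre sequence. The group $L_0(\C,Q)$ consists of the cobordism classes of Poincar\'e objects, and an object has class zero exactly when it has a Lagrangian. One has $L_j(\C,Q)=L_0(\C,\Sigma^{-j}Q)$; see \cite[\S 2.3]{I}.

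Let $GW$ and $L$ be the spectra of \cite{II}, and $\GW$ the Karoubi-Grothendieck-Witt spectrum of \cite{IV}. Superscripts $q$ and $s$ refer to $Q^q$ and $Q^s$. Connective and non-connective $K$-theory are denoted by $K$ and $\bK$. We use the following results.

\vspace{1ex}
\noindent (A) Let $(\C_1,Q)$ be a Poincar\'e category, $\C_0\subset\C_1$ a thick subcategory closed under the duality, and $p:\C_1\to\C_2$ the idempotent completed quotient. The left Kan extension $p_!Q$ is a Poincar\'e structure on $\C_2$, and
\begin{equation}\label{eq:kan}
(p_!Q)(pX)=\colim_{X'\to X}Q(X'),
\end{equation}
a filtered colimit over the maps with cone in $\C_0$ \cite[\S 1]{II}. The sequence $(\C_0,Q)\to(\C_1,Q)\to(\C_2,p_!Q)$ is called \emph{Poincar\'e-Karoubi}. The functor $\GW$ takes such sequences to homotopy fibrations, is invariant under idempotent completion, and is lax symmetric monoidal \cite[Main Theorem]{IV}.

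\vspace{1ex}
\noindent (B) Both squares in the natural diagram
$$\xymatrix{
\GW(\C,Q)\ar[d] & GW(\C,Q)\ar[l]\ar[r]\ar[d] & L(\C,Q)\ar[d]\\
\bK(\C)^{hC_2} & K(\C)^{hC_2}\ar[l]\ar[r] & K(\C)^{tC_2}}$$
are homotopy cartesian, and $\GW(\C,\Sigma^{-1}Q)\to\bK(\C)\to\GW(\C,Q)$ is a natural homotopy fibration; see \cite[Main Theorem]{II} and \cite[Introduction]{IV}.

\vspace{1ex}
\noindent (C) The hyperbolic category $\Hyp$ is left adjoint to the functor from Poincar\'e categories to stable $\infty$-categories \cite[\S 7.2]{I}. Call a full stable subcategory $\cL\subset\C$ \emph{Lagrangian} if $Q$ vanishes on it, its inclusion has a right adjoint, and it is its own orthogonal complement for $B$. Then $\Hyp\cL\to(\C,Q)$ is inverted by every spectrum valued functor that takes Poincar\'e-Karoubi sequences to homotopy fibrations \cite[\S 3.2]{II}.

\vspace{1ex}
\noindent (D) Given a Poincar\'e object $(X,q)$, a map $W\to X$ and a null-homotopy of $q|_W$, surgery produces a cobordant Poincar\'e object on $\fib(X/W\to DW)$, compatibly with Poincar\'e functors \cite[\S 1.1]{III}. Poincar\'e objects with a Lagrangian are the Poincar\'e objects of the category $\Met(\C,Q)$ of arrows $N\to X$, whose Poincar\'e structure is $\fib(Q(X)\to Q(N))$ \cite[\S 2.3]{I}.

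\subsection{DG categories}
Let $\scA$ be a dg category with weak equivalences and duality, as in \cite{Sch}. Inverting the weak equivalences in its pretriangulated hull gives a stable $\infty$-category with duality whose homotopy category is the triangulated category $\mathcal T\scA$. We evaluate functors defined on $\CatD$ at its idempotent completion. This is natural for exact dg form functors whose duality compatibility map is a weak equivalence. Morita equivalences become equivalences, and Morita exact sequences in the sense of \cite[\S 8]{Sch} become Morita exact in $\CatD$. The Grothendieck-Witt theory of strict symmetric forms in $\scA$ is that of a Poincar\'e structure on this $\infty$-category \cite[Theorem 1]{MS}, so it maps to $\GW^s(\scA)$. If $\frac12\in\scA$, then $GW^s(\scA)$, formed before idempotent completion, is Schlichting's spectrum \cite[Appendix B]{II}.

\section{The antipodal tower and the completed Grothendieck-Witt spectrum}
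\label{sec:tower}

\subsection{Local systems}
Let $Y$ be a finite CW complex. The category $\Fun(Y,\C)$ is the limit in $\Cat$ of the constant diagram on $Y$, and passage to opposites commutes with limits. Thus, if $Y$ has an involution $\sigma$ and $\C$ has a duality, then $\Fun(Y,\C)$ is a category with duality, where
$$(DF)(y)=D\bigl(F(\sigma y)\bigr).$$
This construction is functorial in $\C$ and takes finite homotopy colimits of $C_2$-spaces to limits. The constant functor $c:\C\to\Fun(Y,\C)$ preserves dualities, because $Y\to\mathrm{pt}$ is equivariant. Let
$$\C^Y\subset\Fun(Y,\C)$$
be the thick subcategory generated by the image of $c$. It is closed under the duality.

Since $Y$ is finite, we have
\begin{equation}\label{eq:hom}
\hom(cX,cX')=\hom(X,X')^Y=\hom(X,X')\otimes\mathbb S^Y.
\end{equation}
Hence the canonical duality preserving functor $\C\otimes\one^Y\to\C^Y$ is fully faithful on generators, and so is an equivalence. In particular, $(\C^Y)^{Y'}=\C^{Y\times Y'}$ and $(\C^Y)^{[m]}=(\C^{[m]})^Y$. The pointwise tensor product makes $\one^Y$ a commutative algebra in $\CatD$, naturally in $Y$.

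\begin{lemma}\label{lem:tate}
If $Y$ is a finite free $C_2$-CW complex, then $Q^q\to Q^s$ is an equivalence on $\C^Y$.
\end{lemma}

\begin{proof}
The cofibre is the exact functor $F\mapsto B(F,F)^{tC_2}$, so it suffices to consider $F=cX$. As a functor of $Y$, the $C_2$-spectrum $B(cX,cX)$ takes finite homotopy colimits to limits. For $Y=C_2$ it is a sum of two copies of $B(X,X)$ which are interchanged by the action, so its Tate construction vanishes. The claim follows by induction over the cells of $Y$.
\end{proof}

\subsection{The completed spectrum}
Give $S^n$ the antipodal action. By Lemma \ref{lem:tate}, we need no superscript on $\GW(\C^{S^n})$ and $L(\C^{S^n})$. Restriction along the equatorial inclusions makes the categories $\C^{S^n}$ into a tower under $\C$.

\begin{definition}
The \emph{completed Grothendieck-Witt spectrum} of a category with duality $\C$ is the homotopy limit
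$$\hGW(\C)=\lim_n\GW(\C^{S^n}).$$
We write $\gamma:\GW^s(\C)\to\hGW(\C)$ for the map induced by $c$.
\end{definition}

\begin{proposition}[Products]
The functor $\hGW$ is lax symmetric monoidal, and $\gamma$ is a monoidal transformation.
\end{proposition}

\begin{proof}
The functor $\GW^s$ is lax symmetric monoidal, and the $\one^{S^n}$ form a tower of commutative algebras. Hence the functors $\GW^s(-\otimes\one^{S^n})$ form a tower of lax symmetric monoidal functors under $\GW^s$. Pass to the limit.
\end{proof}

If the towers of homotopy groups of a tower of spectra are pro-zero, then its limit is contractible, by the Milnor sequence. We use this repeatedly.

\begin{lemma}\label{lem:K}
For $E$ any of the functors $\bK$, $\bK^{hC_2}$ and $K^{tC_2}$, the map $E(\C)\to\lim_nE(\C^{S^n})$ is an equivalence.
\end{lemma}

\begin{proof}
Forget the dualities. Evaluation at a point is a retraction of $c$. The functor $\C^{S^{n+1}}\to\C^{S^n}$ factors through $c$, because $S^n\to S^{n+1}$ is null-homotopic. Therefore the cofibres $M_n$ of $K(\C)\to K(\C^{S^n})$ form a tower of $C_2$-spectra whose maps are zero on homotopy groups. The same holds for $\bK$. This settles the first two cases, as homotopy fixed points commute with limits.

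For the third case it remains to see that $\lim_n(M_n)_{hC_2}=0$. Since $M_n$ is connective, $\pi_i((M_n)_{hC_2})$ has a natural filtration whose $i+1$ layers are subquotients of the groups $H_j(C_2,\pi_{i-j}M_n)$. So any composite of $i+1$ maps in the tower is zero on $\pi_i$.
\end{proof}

\section{Invariance, Localization and the Bott Sequence}
\label{sec:loc}

\begin{theorem}[Invariance and Localization for $\hGW$]\label{thm:loc}
The functor $\hGW$ is localizing. In particular, for dg categories with weak equivalences and duality over any commutative ring, and for all $m\in\Z$, a Morita equivalence induces an equivalence on $\hGW^{[m]}$, and a Morita exact sequence $\scA_0\to\scA_1\to\scA_2$ induces a homotopy fibration
$$\hGW^{[m]}(\scA_0)\to\hGW^{[m]}(\scA_1)\to\hGW^{[m]}(\scA_2).$$
\end{theorem}

\begin{proof}
Invariance holds because $\hGW$ is defined on $\CatD$. Let $\C_0\to\C_1\to\C_2$ be Morita exact, with quotient functor $p$. We first recall why the sequence is Poincar\'e-Karoubi for $Q^q$. The colimit of the spectra $\hom(X',DX')$ over the index category of \eqref{eq:kan} may be computed one variable at a time, since that colimit is filtered. The result is $\hom(pX,DpX)$. Homotopy orbits commute with colimits, so $p_!Q^q=Q^q$. By (A), the functor $\GW^q$ is localizing.

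Next, the sequence $\C_0^{S^n}\to\C_1^{S^n}\to\C_2^{S^n}$ is Morita exact. Its first functor is fully faithful by \eqref{eq:hom}. Idempotent completed quotients are cofibres in $\Cat$, and these are preserved by $-\otimes\one^{S^n}$. Thus each functor $\C\mapsto\GW^q(\C^{S^n})$ is localizing, and so is their limit. By Lemma \ref{lem:tate}, this limit is $\hGW$.
\end{proof}

\begin{theorem}[Bott Sequence for $\hGW$]\label{thm:bott}
For every category with duality $\C$ and all $m\in\Z$, the forgetful and hyperbolic maps form a natural homotopy fibration
$$\hGW^{[m]}(\C)\stackrel{F}{\longrightarrow}\bK(\C)\stackrel{H}{\longrightarrow}\hGW^{[m+1]}(\C).$$
\end{theorem}

\begin{proof}
Take the limit over $n$ of the fibrations in (B) for $\C^{S^n}$. The middle term is identified by Lemma \ref{lem:K}.
\end{proof}

For a dg category with weak equivalences and duality $\scA$, let $U_{\pm}(\scA)$ and $V_{\pm}(\scA)$ be the fibres of $H:\bK\to\hGW$ and $F:\hGW\to\bK$, formed after multiplying the double dual identification by $\pm1$.

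\begin{corollary}[Fundamental Theorem for $\hGW$]
There are natural equivalences $V_{\mp}(\scA)\simeq\Omega U_{\pm}(\scA)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:bott} identifies $U$ with $\hGW^{[-1]}$ and $V$ with $\Omega\hGW^{[1]}$. Tensoring with $\Z[1]$ identifies $\scA^{[-1]}$ with $\scA^{[1]}$ and changes the sign of the double dual identification. This equivalence, used in the proof of \cite[Theorem 6.2]{Sch}, is defined over $\Z$.
\end{proof}

\begin{remark}\label{rmk:conn}
There is also a version for categories $\C$ which are not idempotent complete. Lemma \ref{lem:K} gives a map $\hGW\to\bK^{hC_2}$. Let $\widehat{GW}(\C)$ be its pull-back along $K(\C)^{hC_2}\to\bK(\C)^{hC_2}$. By Theorem \ref{thm:loc} and localization in $K$-theory, $\widehat{GW}$ takes the quasi-exact sequences of \cite[\S 6]{Sch} to homotopy fibrations. By (B), it agrees with $GW^s(\C)$ whenever $\gamma$ is an equivalence.
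\end{remark}

The comparison with $\GW^s$ is a question about $L$-theory.

\begin{proposition}\label{prop:L}
The map $\gamma$ has the same cofibre as $L^s(\C)\to\lim_nL(\C^{S^n})$.
\end{proposition}

\begin{proof}
By (B), the maps $\GW^s\to\bK^{hC_2}$ and $L^s\to K^{tC_2}$ have a common fibre $\Phi$. By Lemma \ref{lem:K}, both cofibres in the statement are the cofibre of $\Phi(\C)\to\lim_n\Phi(\C^{S^n})$.
\end{proof}

\section{Comparison when $2$ is invertible}
\label{sec:half}

Call a category with duality \emph{free} if it is a retract in $\CatD$ of $\mathcal D^{S^m}$ for some $\mathcal D$ and some $m$.

\begin{lemma}\label{lem:free}
If $\C$ is free, then $E(\C)\to\lim_nE(\C^{S^n})$ is an equivalence for every functor $E:\CatD\to\Sp$.
\end{lemma}

\begin{proof}
The map is natural, so we may assume $\C=\mathcal D^{S^m}$. Then $\C^{S^n}=\mathcal D^{S^m\times S^n}$. For $n\geq m$, the projection $p_n:S^m\times S^n\to S^m$ has the equivariant section $s_n(y)=(y,y)$. Hence $E(\C)\to E(\C^{S^n})$ is split injective.

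Let $N>m+n$. Any two equivariant maps from a free complex of dimension $m+n$ to $S^N$ are equivariantly homotopic. Therefore the inclusion $S^m\times S^n\to S^m\times S^N$ is equivariantly homotopic to $s_Np_n$. So $E(\C^{S^N})\to E(\C^{S^n})$ factors through the map from $E(\C)$. The cofibres of the maps $E(\C)\to E(\C^{S^n})$ thus have pro-zero homotopy groups.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $\cU=\Perf(R)$ with its usual duality, where $R=\mathbb S[\frac12]$. Then $c:\cU\to\cU^{S^2}$ has a retraction in $\CatD$.
\end{lemma}

\begin{proof}
Mapping spaces in $\CatD$ are the homotopy fixed points of mapping spaces in $\Cat$. Let $Z$ be the fibre of
$$c^*:\Map_{\Cat}(\cU^{S^2},\cU)\to\Map_{\Cat}(\cU,\cU)$$
over the identity. It has a $C_2$-action, and we need a homotopy fixed point. The evaluation functors $\ev_y$, $y\in S^2$, lie in one component $Z_0$ of $Z$. The action takes $\ev_y$ to $\ev_{-y}$, so it preserves $Z_0$.

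We have $\cU^{S^2}=\Perf(A)$ with $A=R^{S^2}$, and $\ev_y=-\otimes_AR$. The endomorphism spectra of $\ev_y$ and of $\mathrm{id}_{\cU}$ are $\hom_A(R,R)$ and $R$. Let $J$ be the fibre of $\hom_A(R,R)\to R$. Since $A/R\simeq\Sigma^{-2}R$, the skeletal filtration of the bar construction $R\otimes_AR$ has layers $\Sigma^j(A/R)^{\otimes j}\simeq\Sigma^{-j}R$, $j\geq0$. Taking $R$-linear duals, we see that $J$ is the limit of a tower with layers $\Sigma^jR$, $j\geq1$. So $\pi_iJ=0$ for $i\leq0$, and all $\pi_iJ$ are uniquely $2$-divisible.

It follows that $\Omega Z_0\simeq\Omega^\infty J$. Thus $Z_0$ is simply connected with uniquely $2$-divisible homotopy groups. The obstructions to a homotopy fixed point lie in the groups $H^{i+1}(C_2,\pi_iZ_0)$, which vanish.
\end{proof}

\begin{theorem}\label{thm:half}
If $2$ is invertible on the mapping spectra of $\C$, then $\gamma:\GW^s(\C)\to\hGW(\C)$ is an equivalence.
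\end{theorem}

\begin{proof}
We have $\C\simeq\C\otimes\cU$ in $\CatD$. By Lemma \ref{lem:retract}, this is a retract of $\C\otimes\cU^{S^2}\simeq\C^{S^2}$. Now apply Lemma \ref{lem:free}.
\end{proof}

\begin{remark}
The functor $\hGW$ agrees with $\GW^s$ on free categories, by Lemma \ref{lem:free}. Interchanging two limits then shows that $\hGW(\C)\to\lim_n\hGW(\C^{S^n})$ is always an equivalence. These two properties determine $\hGW$, since every $\C^{S^n}$ is free.
\end{remark}

\section{Surgery and bounded $t$-structures}
\label{sec:surgery}

\begin{definition}
Let $\C$ be a category with duality and a bounded $t$-structure, and let $d\geq0$. The duality has \emph{amplitude at most $d$} if there is an integer $b$ with
$$D(\C_{\geq0})\subset\C_{\leq b}\qquad\text{and}\qquad D(\C_{\leq0})\subset\C_{\geq b-d}.$$
\end{definition}

Shifting the duality changes $b$ but not $d$. Shifting the $t$-structure by one changes $b$ by two. So we may always arrange that
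\begin{equation}\label{eq:norm}
D(\C_{\geq0})\subset\C_{\leq0},\qquad D(\C_{\leq0})\subset\C_{\geq-e},\qquad\text{where }e=d+1.
\end{equation}
We write $\C_{[i,j]}=\C_{\geq i}\cap\C_{\leq j}$.

\begin{lemma}\label{lem:surgery}
Assume \eqref{eq:norm}, and give $\C$ the Poincar\'e structure $Q^s$.
\begin{enumerate}
\item Every Poincar\'e object is cobordant to one in $\C_{[-e,0]}$.
\item If a Poincar\'e object in $\C_{[-e,0]}$ has a Lagrangian, then it has one in $\C_{[-e-1,0]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W\in\C_{\geq1}$, then $DW\in\C_{\leq-1}$. So $B(W,W)$ is $(-2)$-truncated, and hence so is $Q^s(W)$.

(1) Let $(X,q)$ be a Poincar\'e object and $W=\tau_{\geq1}X$. Then $q|_W$ is null-homotopic. Surgery gives a cobordant object $X'=\fib(\tau_{\leq0}X\to DW)$, which is in $\C_{\leq0}$. Since $X'\simeq DX'$, it is also in $\C_{\geq-e}$.

(2) Let $N\to X$ be a Lagrangian and $W=\tau_{\geq1}N$. The composite $W\to X$ is null, so we obtain a map $(W\to0)\to(N\to X)$ in $\Met(\C,Q^s)$. The form pulls back to an element of $\pi_0\Omega Q^s(W)=0$. We can therefore do surgery along this map. The dual of $W\to0$ is $\Omega DW\to0$, so surgery leaves $(X,q)$ unchanged and produces the Lagrangian
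$$N'=\fib(\tau_{\leq0}N\to\Omega DW)\in\C_{\leq0}.$$
Now $DN'\simeq X/N'$ is in $\C_{\leq1}$, and hence $N'\in\C_{\geq-e-1}$.
\end{proof}

\begin{theorem}\label{thm:tstr}
Let $\C$ have a bounded $t$-structure for which the duality has amplitude at most $d$. Then $c$ induces equivalences
$$L^s(\C)\simeq L^q(\C^{S^n})\qquad\text{and}\qquad GW^s(\C)\simeq GW^q(\C^{S^n})$$
for all $n\geq2d+5$, and $\gamma:\GW^s(\C)\to\hGW(\C)$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tate}, we may use $Q^s$ on both sides. We first show that $c$ is bijective on $L^s_0$. Arrange \eqref{eq:norm}, so that $n\geq2e+3$.

Give $\C'=\Fun(S^n,\C)$ the pointwise $t$-structure. It is bounded because $S^n$ is connected, and it satisfies \eqref{eq:norm}. The mapping spaces of $\C_{[-e-1,0]}$ are $(e+1)$-truncated, and $S^n$ is $(e+2)$-connected. Hence every local system on $S^n$ with values in this $\infty$-category is uniquely constant, that is,
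\begin{equation}\label{eq:objects}
c:\C_{[-e-1,0]}\stackrel{\simeq}{\longrightarrow}\C'_{[-e-1,0]}.
\end{equation}
In particular, the hearts agree, and therefore $\C'=\C^{S^n}$.

Let $X\in\C_{[-e-1,0]}$. Then $DX\in\C_{\leq e+1}$, so $B(X,X)$ is $(2e+2)$-truncated. By \eqref{eq:hom}, the cofibre of $B(X,X)\to B(cX,cX)$ has underlying spectrum $\Sigma^{-n}B(X,X)$, which is $(-1)$-truncated. So are its homotopy fixed points. Thus
\begin{equation}\label{eq:forms}
c:\Omega^\infty Q^s(X)\stackrel{\simeq}{\longrightarrow}\Omega^\infty Q^s(cX).
\end{equation}
Note also that $c$ is conservative, so it detects whether a form is non-degenerate and whether a null-homotopy defines a Lagrangian.

By Lemma \ref{lem:surgery} (1), every class in $L^s_0(\C')$ has a representative in $\C'_{[-e,0]}$. This comes from $\C$, by \eqref{eq:objects} and \eqref{eq:forms}, which proves surjectivity. For injectivity, represent an element of the kernel by $(X,q)$ with $X\in\C_{[-e,0]}$. By Lemma \ref{lem:surgery} (2), its image has a Lagrangian in $\C'_{[-e-1,0]}$. The underlying map comes from $\C$ by \eqref{eq:objects}, and the null-homotopy by \eqref{eq:forms}. So $(X,q)$ has a Lagrangian.

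All shifts of the duality have amplitude at most $d$. Hence $c$ is bijective on all $L$-groups. It induces an equivalence on $K$ by the theorem of the heart \cite{Ba}, and thus on $GW$ by (B). The last claim follows from Proposition \ref{prop:L}.
\end{proof}

Together with Theorem \ref{thm:loc}, this gives a localization theorem for $\GW^s$ in which nothing is assumed about the behaviour of the functors on the $t$-structures.

\begin{corollary}
The functor $\GW^s$ takes a Morita exact sequence to a homotopy fibration provided each of its three terms satisfies the hypothesis of Theorem \ref{thm:half} or that of Theorem \ref{thm:tstr}. \qed
\end{corollary}

\section{Completed Grothendieck-Witt groups of schemes}
\label{sec:schemes}

For an invertible perfect complex $M$ on $X$, we write $\hGW(X,M)$ for the value of $\hGW$ on $\Perf(X)$ with the duality $R\mathcal{H}om(-,M)$, and similarly for $\GW^s$.

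\begin{theorem}\label{thm:schemes}
Let $X$ be a noetherian scheme.
\begin{enumerate}
\item If $I$ is a dualizing complex on $X$, then $\gamma$ is an equivalence for the bounded derived category of coherent sheaves with the duality $R\mathcal{H}om(-,I)$.
\item Suppose that the local rings of $X$ at the points of residue characteristic $2$ are regular and of bounded dimension. Then $\gamma:\GW^s(X,M)\to\hGW(X,M)$ is an equivalence for every shifted line bundle $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As in \cite[\S 9]{Sch}, a dualizing complex is a bounded complex of injectives. Its length bounds the amplitude of the duality for the standard $t$-structure. Apply Theorem \ref{thm:tstr}.

(2) Let $Z\subset X$ be the zero locus of $2$, and let $d$ bound the dimensions of the local rings at its points. The sequence
$$\Perf_Z(X)\to\Perf(X)\to\Perf(X[\tfrac12])$$
is Morita exact \cite{TT}, and it is Poincar\'e-Karoubi for $Q^s$ \cite[Proposition 4.2.8]{CHN}. So both $\GW^s$ and $\hGW$ take it to homotopy fibrations. On the last term, $\gamma$ is an equivalence by Theorem \ref{thm:half}. Every coherent sheaf supported on $Z$ has stalks of projective dimension at most $d$. Hence the standard $t$-structure restricts to $\Perf_Z(X)$, and the duality has amplitude at most $d$. By Theorem \ref{thm:tstr}, $\gamma$ is also an equivalence on the first term.
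\end{proof}

\begin{remark}
Theorem \ref{thm:tstr} also applies to a coherent ring with involution of finite global dimension $d$. By \cite[Theorem 6]{III} and the discussion around it, $\hGW_i$ is then the classical higher Grothendieck-Witt group of non-degenerate symmetric forms for $i\geq\max(0,d-1)$. For fields and Dedekind rings this covers all $i\geq0$.
\end{remark}

Nisnevich descent for $\GW^s$ is proved in \cite[\S 2]{HL} for spectral schemes with bounded structure sheaf. For $\hGW$ no boundedness is needed.

\begin{theorem}[Nisnevich Mayer-Vietoris]
Let $X$ be a quasi-compact and quasi-separated spectral scheme with an invertible perfect complex $M$. Then $\hGW(-,M)$ takes elementary Nisnevich squares over $X$ to homotopy cartesian squares.
\end{theorem}

\begin{proof}
On perfect complexes, the two open immersions in such a square induce quotient functors up to direct factors, and the \'etale map identifies their kernels; see \cite[\S 2]{HL}. Apply Theorem \ref{thm:loc}.
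\end{proof}

\section{The dual numbers and a counter-example to localization}
\label{sec:nogo}

In this section $k=\F_2$ and $k[\eps]=k[\eps]/\eps^2$. We give $\Perf(k[\eps])$ the duality $\hom(-,k[\eps])$.

\begin{theorem}\label{thm:nogo}
Let $E:\CatD\to\Sp$ be localizing, and let $\alpha:\GW^s\to E$ be a natural transformation. Then $\alpha$ is not an equivalence on $\Perf(k[\eps])$.
\end{theorem}

\begin{corollary}
The functor $\GW^s$ is not localizing, and $\gamma$ is not an equivalence for $\Spec k[\eps]$. \qed
\end{corollary}

We will embed $\Perf(k[\eps])$ in a category with a Lagrangian subcategory. The quotient has an endomorphism which is invertible as a duality preserving functor, but which is not invertible on the $L$-theory of the quotient Poincar\'e structure.

\subsection{A projective line}
Let $\Gamma=k[x,z]$, where $x$ and $z$ have weight $1$ and homological degrees $0$ and $1$. In characteristic $2$ this is a strictly commutative dg algebra with zero differential. Let $\cP$ be the idempotent completed quotient of the category of perfect weight graded dg $\Gamma$-modules by the thick subcategory generated by the twists of $\Gamma/(x,z)$. It is a rigid symmetric monoidal category. We write $\cO(n)$ for the image of $\Gamma(n)$.

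Exactly as for $\mathbb P^1$, mapping spectra in $\cP$ are the weight zero parts of \v Cech complexes for $x$ and $z$. So $\hom(\cO,\cO(n))$ is the weight $n$ part of $\Gamma$ for $n\geq-1$. The Koszul complex of $(x,z)$ shows that $\cO(-1)$ and $\cO$ generate $\cP$. We have maps
$$x:\cO(-1)\to\cO,\qquad z:\Sigma\cO(-1)\to\cO.$$
Give $\cP$ the duality $DX=X^\vee\otimes\Sigma\cO(-1)$, with trivial involution on $\Sigma\cO(-1)$.

Let $V$ be the cone of $x$, and let $\cV\subset\cP$ be the thick subcategory it generates. Since $z$ acts invertibly on $V$, this is a tensor ideal closed under the duality. The quotient functor inverts $x$, and we obtain a Morita exact sequence
$$\cV\longrightarrow\cP\stackrel{p}{\longrightarrow}\cR=\Perf(k[y]),\qquad y=z/x,\quad |y|=1.$$

\begin{lemma}\label{lem:P}
The category with duality $\cV$ is equivalent to $\Perf(k[\eps])$. The thick subcategory $\cL$ generated by $\cO$ is Lagrangian in $(\cP,Q^s)$.
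\end{lemma}

\begin{proof}
Inverting $z$ gives a symmetric monoidal functor $\cP\to\Perf(k[u])$, where $u=x/z$ has degree $-1$. It is fully faithful on $\cV$, and $z$ identifies the image of $\Sigma\cO(-1)$ with the unit. The image of $V$ is the Koszul complex $N=k[u]\oplus k[u]v$, with $|v|=0$ and $dv=u$. Its endomorphism algebra has homology $k[\eps]$, concentrated in degree $0$, with $\eps=\partial/\partial v$. Thus $\cV\simeq\Perf(k[\eps])$.

The complex $N$ is isomorphic to its dual. So $DV\simeq V$, and $B(V,V)$ is $N\otimes_{k[u]}N$ with the switch action. Its homology has the basis $1\otimes1$ and $v\otimes1+1\otimes v$. Both classes have degree $0$ and are invariant. A duality on the perfect modules over a ring is determined by its module with involution \cite[\S 3.1]{I}, which here is $B(V,V)$. We have seen that this module is discrete, is free of rank one, and has trivial involution. The involution interchanges the two $k[\eps]$-actions, so they agree. Hence the duality is the standard one.

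Next, $B(\cO,\cO)=\hom(\cO,\Sigma\cO(-1))=0$, so $Q^s$ vanishes on $\cL$. The inclusion has the right adjoint $X\mapsto\hom(\cO,X)\otimes_k\cO$. The cone $X''$ of the counit is a sum of shifts of $\cO(-1)$, and $B(X,\cO)=\hom(X'',\Sigma\cO(-1))$. This vanishes if and only if $X''=0$, that is, $X\in\cL$.
\end{proof}

\subsection{An endomorphism of the quotient}

\begin{lemma}\label{lem:T}
There is a Poincar\'e functor $T$ from $(\cR,p_!Q^s)$ to itself whose underlying exact functor is the identity and which is not surjective on $L_1(\cR,p_!Q^s)$.
\end{lemma}

\begin{proof}
For $M\in\Fun(BC_2,\cP)$ put $Q_M(X)=\hom(X\otimes X,M)^{hC_2}$. Objects of $\cP$ are given the trivial action, so that $Q^s=\Sigma Q_{\cO(-1)}$. As $x$ is nilpotent on every object of $\cV$, the maps $x^n:X(-n)\to X$ are cofinal in \eqref{eq:kan}. In characteristic $2$, the switch is the identity on the tensor square of a free dg $\Gamma$-module of rank one. Hence $Q_M(X(-n))=Q_{M(2n)}(X)$, and
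$$(p_!Q_M)(pX)=\colim\Bigl(Q_M(X)\stackrel{x^2}{\longrightarrow}Q_{M(2)}(X)\stackrel{x^2}{\longrightarrow}\cdots\Bigr).$$
In particular, $x$ induces equivalences $p_!Q_M\to p_!Q_{M(1)}$. With $Q=p_!Q_{\cO}$, we get $p_!Q^s\simeq\Sigma Q$ and $L_1(\cR,p_!Q^s)=L_0(\cR,Q)$. So it suffices to construct an endomorphism of $(\cR,Q)$ which is the identity on $\cR$ and is not surjective on $L_0$.

Write $\pi_*(k^{hC_2})=k[t]$, with $|t|=-1$. The element
$$f=x+tz\in\pi_0\bigl(\hom(\cO,\cO(1))^{hC_2}\bigr)$$
is a map $\cO\to\cO(1)$ in $\Fun(BC_2,\cP)$ whose underlying map is $x$. Define $T$ to be the composite
$$p_!Q_{\cO}\stackrel{f}{\longrightarrow}p_!Q_{\cO(1)}\stackrel{x^{-1}}{\longrightarrow}p_!Q_{\cO}.$$
After forgetting the $C_2$-action, it induces the identity on the bilinear part. Together with the identity of $\cR$, it is therefore a Poincar\'e functor.

To detect classes in $L_0$, pass to the further quotient $\cR'=\Perf(k[y^{\pm1}])$. Let $Q'$ be the left Kan extension of $Q$, with the induced endomorphism $T$. Computing as above with the cofinal maps $(xz)^n:\Sigma^n\cO(-2n)\to\cO$, we find that $\pi_*Q'(\cO)$ is the weight zero part $k[y^{\pm1},t]$ of $k[x^{\pm1},z^{\pm1},t]$. Thus
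$$\pi_0Q'(\cO)=k[w],\qquad w=yt,$$
and $T$ acts on this group as multiplication by $1+w$.

Since $k[y^{\pm1}]$ is a graded field with a unit in degree $1$, every object of $\cR'$ is a finite sum of copies of $\cO$, and $\pi_0\End(\cO)=k$. For a Poincar\'e object $(X,q)$ of $(\cR',Q')$, the finite dimensional vector space $H=\pi_0\hom(\cO,X)$ thus carries a non-degenerate symmetric bilinear form $b$. Over $\F_2$ the function $a\mapsto b(a,a)$ is linear. So there is a unique $\xi\in H$ with $b(\xi,a)=b(a,a)$ for all $a\in H$. Put
$$\theta(X,q)=\xi^*q\in\pi_0Q'(\cO)=k[w].$$
This is additive for orthogonal sums. Suppose that $N\to X$ is a Lagrangian, and let $H_0\subset H$ be the image of $\pi_0\hom(\cO,N)$. The fibre sequence $N\to X\to DN$ shows that $H_0=H_0^\perp$. For $a\in H_0$ we have $b(\xi,a)=b(a,a)=0$, so $\xi\in H_0$. Thus $\xi$ factors through $N$, and $\xi^*q=0$. We obtain a homomorphism
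$$\theta:L_0(\cR,Q)\to L_0(\cR',Q')\to k[w].$$

The functor $T$ does not change $b$, and hence it does not change $\xi$. By naturality,
$$\theta(X,Tq)=\xi^*(Tq)=T(\xi^*q)=(1+w)\,\theta(X,q).$$
The unit form on $\cO$ is a Poincar\'e object of $(\cR,Q)$ with $\theta=1$. Since $1$ is not divisible by $1+w$ in $k[w]$, its class is not in the image of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
For a Poincar\'e category $(\C,Q)$, let $G(\C,Q)$ be the cofibre of
$$\GW(\C,Q)\longrightarrow\GW^s(\C)\stackrel{\alpha}{\longrightarrow}E(\C),$$
where $\C$ is replaced by its idempotent completion if necessary. By (A) and the hypothesis on $E$, the functor $G$ takes Poincar\'e-Karoubi sequences to homotopy fibrations.

Suppose that $\alpha$ is an equivalence on $\Perf(k[\eps])$. Then $G(\cV,Q^s)=0$, by Lemma \ref{lem:P}, so $G$ inverts $(\cP,Q^s)\to(\cR,p_!Q^s)$. By Lemma \ref{lem:P} and (C), it also inverts $\Hyp\cL\to(\cP,Q^s)$. Let
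$$h:\Hyp\cL\to(\cR,p_!Q^s)$$
be the composite. By the adjunction in (C), a Poincar\'e functor out of $\Hyp\cL$ is determined by the underlying exact functor on $\cL$. As $T$ is the identity on $\cR$, we have $Th\simeq h$. Since $G(h)$ is an equivalence, so is $G(T)$.

The image of $T$ in $\CatD$ is an equivalence, because its underlying exact functor is one. So $T$ induces equivalences on $E$, on $\bK^{hC_2}$ and on $K^{tC_2}$. Being an equivalence on $E$ and on $G$, it is an equivalence on $\GW(\cR,p_!Q^s)$. By (B), it is then an equivalence on $L(\cR,p_!Q^s)$. This contradicts Lemma \ref{lem:T}.
\end{proof}

\end{document}
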